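# Strichartz estimates for accelerating potentials, and a sharp $L^4$ threshold for scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beceanu proved Strichartz estimates in $\mathbb R^3$ for one slowly moving potential, provided the bound-state component of the solution is square integrable in time. We extend this to finitely many scaling-critical potentials with unbounded velocities and slowly changing profiles. The bound-state term now carries a weight $\beta(t)$ that measures the deviation from separated inertial motion. For real, sufficiently decaying potentials we remove this term: if $\beta\in L^p$ with $2\le p<4$, then every solution is bound states plus a free wave, and the Strichartz estimates with time exponent $q\ge p$ hold. Both $q\ge p$ and $p<4$ are sharp.

## 1. Introduction

### 1.1 Notation

We work on $[0,\infty)\times\mathbb R^3$ in the two cases considered in [B].

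* *Scalar:* $\sigma=1$, $\mu=0$, and $V$ is complex-valued.
* *Matrix:* $\sigma=\operatorname{diag}(1,-1)$, $\mu>0$, and $V=\begin{pmatrix}v_1&v_2\\-\bar v_2&-v_1\end{pmatrix}$ with $v_1$ real.

Put $H_0=\sigma(-\Delta+\mu)$, $H_V=H_0+V$ and $R_0(\lambda)=(H_0-\lambda)^{-1}$. Let $L_0^{3/2,\infty}$ be the closure of $C_c^\infty$ in $L^{3/2,\infty}$.

Call $V\in L_0^{3/2,\infty}$ *regular* if $I+R_0(\lambda\pm i0)V$ is invertible on $L^{6,2}$ for all $\lambda\in\operatorname{spec}H_0$. This is the spectral hypothesis of [B]. For real scalar $V\in L^{3/2}$ it says that zero is neither an eigenvalue nor a resonance. Let $P_V$ be the Riesz projection onto the discrete spectrum of $H_V$.

A pair $(q,r)$ is *admissible* if $2/q+3/r=3/2$ and $2\le q\le\infty$. We write
$$\mathcal S=L^\infty_tL^2_x\cap L^2_tL^{6,2}_x,\qquad \mathcal N=L^1_tL^2_x+L^2_tL^{6/5,2}_x .$$

### 1.2 Previous results

Beceanu [B, Theorem 1.7 and Corollary 1.8] considers one regular potential that is translated, rotated and phase-shifted at uniformly small speed. With $P(t)$ the moving bound-state projection and $P_c=I-P$, he proves
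$$\|P_cu\|_{\mathcal S}\lesssim\|u(0)\|_2+\|F\|_{\mathcal N}+\|Pu\|_{L^2_tL^{6,2}_x},\tag{1}$$
and an $L^1_tL^{6,\infty}_x$ analogue for $V\in L^{3/2,1}$. The last term in (1) is infinite whenever some mass stays bound.

The strongest later results that I know are the following.

* Beceanu–Soffer [BS] remove that term and prove scattering for one real $V\in L^{3/2}\cap L^2$. Their position, velocity and dilation parameters are bounded, lie in $(\dot H^{1/2}\cap C)+BV$, and have small oscillation at infinity. This is a square-integrability condition. It admits the path $t^{-\kappa}(\sin t)e_1$ only for $\kappa>1/2$.
* For several potentials, Chen [C] and Deng–Soffer–Yao [DSY], building on Rodnianski–Schlag–Soffer [RSS], prove Strichartz estimates for rapidly decaying potentials moving on straight lines with distinct velocities. Asymptotic completeness for straight lines is classical; see the references in [DSY].
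* For the Klein–Gordon equation, Chen–Jendrej [CJ] allow curved paths whose accelerations are small in $L^1\cap L^\infty$.

General time-dependent potentials can have weakly bound, slowly spreading solutions. This goes back to Yafaev [Y1, Y2]; see also [SS]. I know of no earlier determination of the decay rate at which such solutions appear for perturbations of a fixed regular Hamiltonian.

### 1.3 The model

Let $\mathcal Z$ be one of
$$\mathcal Z_0=L_0^{3/2,\infty},\qquad \mathcal Z_1=L^{3/2,1},\qquad \mathcal Z_2=L^{3/2,1}\cap L^{6/5,1}.$$
For $j=1,\dots,N$, fix $\mu_j$ and a compact set $\mathcal K_j\subset\mathcal Z$ of potentials that are regular for $\mu=\mu_j$. Enlarging $\mathcal K_j$, we assume it is rotation invariant. Let $\alpha>0$ be a decay rate for the bound states, as given by Lemma 5.

Take locally absolutely continuous paths $\gamma_j,\xi_j\in\mathbb R^3$, $\theta_j\in\mathbb R$, $\Omega_j\in SO(3)$, and profiles $V_j(t)\in\mathcal K_j$. Put
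$$g_j(t)f(x)=e^{i\sigma(\xi_j\cdot(x-\gamma_j)+\theta_j)}f(x-\gamma_j),\qquad U_j=V_j\circ\Omega_j,$$
$$\mathcal V_j=g_jU_jg_j^{-1},\qquad P_j=g_jP_{U_j}g_j^{-1},\qquad P=\sum_jP_j,\qquad P_c=I-P .$$
With a further measurable potential $W(t,x)$, we study
$$i\partial_tu+\sigma\Delta u=\mathcal Vu+F,\qquad \mathcal V=\sum_j\mathcal V_j+W.\tag{2}$$
Solutions lie in $C_tL^2\cap\mathcal S_{loc}$, and $F\in\mathcal N_{loc}$.

Set
$$a_j=\dot\gamma_j-2\xi_j,\qquad c_j=\dot\theta_j-\xi_j\cdot\dot\gamma_j+|\xi_j|^2-\mu_j .$$
The frame $g_j$ is *inertial* if $a_j$, $\dot\xi_j$ and $c_j$ vanish. In the scalar case $\theta_j$ plays no role, and we choose it so that $c_j=0$.

A *drift bound* is a function $\beta(t)$ such that, for all $j$, all $l\ne j$ and all $s<t$,
$$\begin{gathered}
|a_j|+|\dot\xi_j|+|c_j|+|\dot\Omega_j|+\|W\|_{\mathcal Z}\le\beta,\qquad \|V_j(t)-V_j(s)\|_{\mathcal Z}\le\int_s^t\beta,\\
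e^{-\alpha|\gamma_j-\gamma_l|}+\|e^{-\alpha|x-\gamma_j|}\mathcal V_l\|_{\mathcal Z}\le\beta .
\end{gathered}\tag{3}$$
Taking $\xi_j=\dot\gamma_j/2$ shows that (3) restricts accelerations and not velocities. The velocities need not be bounded, convergent or distinct.

### 1.4 New results

Let $\nu(t)=\sum_j\|P_j(t)u(t)\|_2$.

**Theorem 1.** There are $\varepsilon,C>0$, depending only on the $\mathcal K_j$ and $\mu_j$, such that if $\beta\le\varepsilon$, then
$$\|P_cu\|_{\mathcal S}\le C\big(\|u(0)\|_2+\|F\|_{\mathcal N}+\|\beta\nu\|_{L^2}\big).\tag{4}$$
If the right side is finite, $e^{-it\sigma\Delta}P_c(t)u(t)$ converges in $L^2$ as $t\to\infty$. If $\mathcal Z\subset L^{3/2,1}$, then also
$$\|P_cu\|_{L^1_tL^{6,\infty}_x}\le C\big(\|u(0)\|_{L^{6/5,1}}+\|F\|_{L^1_tL^{6/5,1}_x}+\|\beta\nu\|_{L^1}\big).\tag{5}$$

Beceanu's two estimates follow by taking $N=1$, $\xi_1=0$, $W=0$ and $V_1$ constant, and discarding the weight $\beta$.

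**Theorem 2.** Let all potentials be real and scalar, and let $2\le p<4$. Take $\mathcal Z=\mathcal Z_0$ if $p=2$, and $\mathcal Z=\mathcal Z_2$ if $p>2$. There are $\varepsilon,C>0$, depending only on the $\mathcal K_j$ and $p$, with the following property. If $\beta\le\varepsilon$, $\beta\in L^p$ and $F\in L^1_tL^2_x$, then for every admissible $(q,r)$ with $q\ge p$,
$$\|P_cu\|_{L^q_tL^r_x}\le C(1+\|\beta\|_p)\big(\|u(0)\|_2+\|F\|_{L^1_tL^2_x}\big).\tag{6}$$
Moreover, there is $u_+\in L^2$ with
$$\|u(t)-P(t)u(t)-e^{it\Delta}u_+\|_2\to0 .\tag{7}$$

For potentials of fixed shape no smallness is needed.

**Corollary 3.** Let $\mathcal V=\sum_jV_j(x-\gamma_j(t))$ with $V_j$ real, scalar and regular, and put $2\xi_j(t)=\gamma_j(t+1)-\gamma_j(t)$. Assume $\ddot\gamma_j\in L^p$ and one of the following, for all $l\ne j$:

(a) $p=2$, $V_j\in L^{3/2}$, and $\liminf_{t\to\infty}\frac d{dt}|\gamma_j-\gamma_l|>0$;

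(b) $2\le p<4$, $|V_j|\lesssim\langle x\rangle^{-s}$ for some $s>5/2$, and $|\gamma_j-\gamma_l|\gtrsim t^{1/5}$ for large $t$.

Then (6), with a constant depending on the system, and (7) hold.

For example, (b) admits $t^{-\kappa}(\sin t)e_1$ for every $\kappa>1/4$, and $t^\kappa e_1$ for every $\kappa<7/4$.

**Theorem 4 (sharpness).** There is a real regular $V\in C_c^\infty$ with one eigenvalue such that each of the following occurs for $\mathcal V=V+W$, $F=0$ and some solution $u$. In each case $W$ is real, smooth, arbitrarily small and supported in a fixed ball, and $\beta(t)=C\|W(t)\|_\infty$.

(a) For a given $p\in[2,\infty)$: $\beta\in L^p$, but $P_cu\notin L^q_tL^r_x$ for all $q<p$ and all $r$.

(b) $\beta\in L^4$, but $P_cu\notin L^4_tL^3_x$.

(c) $\beta\in L^4$, but $\|P_cu(t)\|_2$ has no limit, so (7) fails.

(d) $\beta=O(t^{-1/4+\eta})$ for every $\eta>0$, but $P_cu\notin L^q_tL^r_x$ for every admissible pair with $q<\infty$.

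Thus both conclusions of Theorem 2 fail at $p=4$, and the critical decay rate is $t^{-1/4}$. By (a), the weight $\beta$ in (4) cannot be replaced by a higher power of $\beta$.

**Scope.** Theorem 1 covers the geometric motions in [B], not the axiomatic families also allowed there. I do not recover the results of [BS] on nondifferentiable motion of rough potentials. The counterexamples use the term $W$, not a pure translation.

## 2. Preliminaries

Write
$$\mathcal D=i\partial_t+\sigma\Delta,\qquad S(t)=e^{it\sigma\Delta},\qquad \Gamma f(t)=-i\int_0^tS(t-s)f(s)\,ds .$$
Let $\Gamma_\mu$ be the same operator with $e^{-itH_0}$ in place of $S(t)$. Besides the free dispersive estimate, we quote two results.

**(Q1)** ([B, Theorem 1.3 and Remark 1.4]; the free Strichartz estimate is from [KT].) If $V$ is regular and $i\partial_tz=H_Vz+G$, then
$$\|(I-P_V)z\|_{\mathcal S}\lesssim\|z(0)\|_2+\|G\|_{\mathcal N}.$$
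If also $V\in L^{3/2,1}$, then
$$\|(I-P_V)z\|_{L^1_tL^{6,\infty}_x}\lesssim\|z(0)\|_{L^{6/5,1}}+\|G\|_{L^1_tL^{6/5,1}_x}.$$
For $z(0)=0$ the last bound also holds with $L^\infty_t$ on both sides, and hence with $L^p_t$ by interpolation.

**(Q2)** ([B, §§2.3–2.5].) The operator $R_0(\lambda):L^{6/5,2}\to L^{6,2}$ is uniformly bounded. For regular $V$, the projection $P_V$ has finite rank, and $(I+R_0(\lambda)V)^{-1}$ is uniformly bounded on $L^{6,2}$ outside any neighbourhood of the eigenvalues.

We use $X=L^p_tY$ and $X_*=L^p_tY_*$ in two settings:

* **(I)** $p=2$, $Y=L^{6,2}$, $Y_*=L^{6/5,2}$.
* **(II)** $1\le p<\infty$, $Y=L^{6,\infty}$, $Y_*=L^{6/5,1}$, when $\mathcal Z\subset L^{3/2,1}$.

In both settings $\Gamma,\Gamma_\mu:X_*\to X$ are bounded, by (Q1) with $V=0$. Hölder's inequality gives $\mathcal Z\cdot Y\subset Y_*$ and $\mathcal Z_2\cdot Y\subset Y_*\cap L^1$.

**Lemma 5.** There is $\alpha>0$ such that, with $\mathcal E=e^{-2\alpha\langle x\rangle}H^1$, the maps $V\mapsto P_V$ and $V\mapsto H_VP_V$ are Lipschitz from $\mathcal K_j$ into the Hilbert–Schmidt operators $\mathcal E^*\to\mathcal E$.

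*Proof.* By compactness it suffices to work near one $V_0$. Let $\mathcal C$ be a union of small circles around its eigenvalues. By (Q2) and a Neumann series, for $V$ near $V_0$ all eigenvalues of $H_V$ lie inside $\mathcal C$, and $H_V-\lambda:H^1\to H^{-1}$ has a uniformly bounded inverse for $\lambda\in\mathcal C$.

We use the Combes–Thomas argument. Conjugation by $e^{2\alpha\langle x\rangle}$ changes $H_V$ by $O(\alpha)$ in $\mathcal L(H^1,H^{-1})$. So, for small $\alpha$, the operator
$$P_V=\frac1{2\pi i}\oint_{\mathcal C}(\lambda-H_V)^{-1}d\lambda$$
and its adjoint are bounded on $\mathcal E$ and Lipschitz in $V$. Their ranges lie in $\mathcal E$, because they are finite dimensional and $\mathcal E$ is dense in $L^2$.

Choose dual bases $\phi_k$ of $\operatorname{Ran}P_{V_0}$ and $\phi_k^*$ of $\operatorname{Ran}P_{V_0}^*$. The rank is locally constant, and the matrix $M_{lk}=\langle P_V\phi_k,\phi_l^*\rangle$ is close to the identity. Hence
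$$P_Vf=\sum_{k,l}(M^{-1})_{kl}\langle f,P_V^*\phi_l^*\rangle P_V\phi_k .\tag{8}$$
This proves the claim for $P_V$. For $H_VP_V$, use $H_VP_V=P_VH_VP_V$. ∎

### Frames

Direct differentiation gives
$$g_j^{-1}\mathcal Dg_j=\mathcal D-\sigma\mu_j-L_j,\qquad L_j=ia_j\cdot\nabla+\sigma\dot\xi_j\cdot x+\sigma c_j .\tag{9}$$
Let $g^0$ be the inertial frame that equals $g_j$ at time $t_0$. Frames form a group. By (9), the parameters of $\tilde g=(g^0)^{-1}g_j$ vanish at $t_0$ and satisfy
$$\dot{\tilde\xi}=\dot\xi_j,\qquad \dot{\tilde\gamma}=2\tilde\xi+a_j,\qquad \dot{\tilde\theta}=\tilde\xi\cdot\dot{\tilde\gamma}-|\tilde\xi|^2+c_j .$$
Therefore, if $\beta\le\varepsilon\le1$,
$$|\tilde\gamma|+|\tilde\xi|+|\tilde\theta|\le C_T\varepsilon\quad\text{on }[t_0,t_0+T],\tag{10}$$
whatever the size of $\xi_j(t_0)$.

### Damping the bound states

Following [B], put
$$Q_V=(H_V+i)P_V,\qquad A_V=V-Q_V,$$
so that $H_0+A_V=H_V(I-P_V)-iP_V$. Define
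$$Q_j=g_jQ_{U_j}g_j^{-1},\qquad A_j=\mathcal V_j-Q_j,\qquad A=\sum_jA_j .$$

Lemma 5 and the density of $C_c^\infty$ in $\mathcal Z$ and $\mathcal E$ have two consequences. First, $(g,V)\mapsto gA_Vg^{-1}$ is norm continuous into $\mathcal L(Y,Y_*)$. Second, by taking a finite net in $\mathcal K_j$, for every $\eta>0$ we find $R$, $C_\eta$ and operators $A_j^\flat$ with
$$\|A_j(t)-A_j^\flat(t)\|_{Y\to Y_*}\le\eta,\qquad A_j^\flat=\chi_jE_j\chi_j,\qquad\|E_j(t)\|_{2\to2}\le C_\eta .\tag{11}$$
Here $\chi_j(t)$ is the indicator of the ball $B_R(\gamma_j(t))$; it maps $Y\to L^2$ and $L^2\to Y_*$. The potentials $\mathcal V_j$ have approximations of the same form.

**Lemma 6.** There is $M$ such that, for all $j$, all $V\in\mathcal K_j$ and all bounded intervals $J$,
$$\|f\|_{X_*(J)}\le M\|f-A_V\Gamma_{\mu_j}1_Jf\|_{X_*(J)} .$$

*Proof.* By density, take $f\in C_c^\infty(J\times\mathbb R^3)$. Put $z=\Gamma_{\mu_j}f$ and $G=f-A_Vz$. Then
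$$(i\partial_t-H_V)(I-P_V)z=(I-P_V)G,\qquad(\partial_t+1)P_Vz=-iP_VG,$$
with zero initial data. By (Q1) and Young's inequality, $\|z\|_{X(J)}\lesssim\|G\|_{X_*(J)}$. Since $f=G+A_Vz$, the estimate holds for each $V$. A small change of $A_V$ at most doubles the constant, so compactness gives uniformity. ∎

**Lemma 7.** Let $A^\circ$ be $A$ or $\sum_j\mathcal V_j$, with arbitrary paths. If $\sup_t\|B(t)\|_{Y\to Y_*}$ is small enough, then $I-\Gamma(A^\circ+B)$ is invertible on $X([0,T'])$ for every $T'<\infty$.

*Proof.* On an interval $J$, unitarity of $S(t)$ gives $\|A_j^\flat\Gamma1_JA_l^\flat\|_{X(J)\to X_*(J)}\le C_\eta|J|$. So the square of $\Gamma1_J(A^\circ+B)$ has norm at most $C(\eta+\sup\|B\|)+C_\eta|J|$ on $X(J)$. This is less than $1/2$ when $\eta$, and then $|J|$, are small. Since $\Gamma$ is causal, we can solve on successive intervals. ∎

In particular, (2) is well posed and satisfies Strichartz estimates on bounded time intervals.

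## 3. The damped equation

**Proposition 8.** There are $\varepsilon,C>0$ such that, if $\beta\le\varepsilon$ and $\sup_t\|B(t)\|_{Y\to Y_*}\le\varepsilon$, then $I-\Gamma(A+B)$ has an inverse of norm at most $C$ on $X([0,T'])$, for every $T'\le\infty$.

*Proof.* By Lemma 7, causality and a Neumann series, it suffices to take $B=0$ and $T'<\infty$, and to prove
$$\|w\|_X\le C\|w_*\|_X,\qquad w_*=w-\Gamma Aw,$$
with $C$ independent of $T'$.

Cut $[0,T']$ into intervals $J$ at the points of $\tau+T\mathbb Z$, where $T\ge1$ and $\tau\in[0,T)$ will be chosen. Put $\Gamma^{in}=\sum_J1_J\Gamma1_J$ and $\Gamma^{out}=\Gamma-\Gamma^{in}$. Both have norm at most $2\|\Gamma\|$. The functions $f_j=A_jw$ satisfy
$$f_j-A_j\Gamma^{in}f_j=A_jw_*+\sum_{l\ne j}A_j\Gamma^{in}A_lw+\sum_lA_j\Gamma^{out}A_lw .\tag{12}$$
Below, $o(1)$ denotes a quantity that tends to $0$ as $\varepsilon\to0$ with $\eta$ and $T$ fixed, uniformly in the paths, $\tau$ and $T'$.

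*Step 1: the left side.* Let $J$ start at $t_0$, and let $g^0$ be as in (10). By (3), (10) and norm continuity,
$$A_j(t)=g^0(t)A_{U_j(t_0)}g^0(t)^{-1}+o(1)\quad\text{on }J.$$
By (9), $(g^0)^{-1}\Gamma1_Jg^0=\Gamma_{\mu_j}1_J$. Also, $g^0(t)$ is an isometry of $Y$ and $Y_*$. Apply Lemma 6 on each $J$ and sum the $p$-th powers. For small $\varepsilon$ this gives
$$\|f_j\|_{X_*}\le2M\|f_j-A_j\Gamma^{in}f_j\|_{X_*}.$$

In the two sums in (12) we now replace $A_j,A_l$ by $A_j^\flat,A_l^\flat$, at a cost of $C\eta\|w\|_X$.

*Step 2: different centres.* The map
$$K:L^2\to L^2([0,T]\times\mathbb R^3),\qquad K\varphi=1_{|x|\le R+1}S(t)\varphi,$$
is compact. Indeed, the part of $KK^*$ with $|t-s|>\delta$ is Hilbert–Schmidt, and the rest has norm at most $2\delta$. Hence
$$\kappa(d):=\|K1_{|x|\ge d}\|_{L^2\to L^p([0,T];L^2)}\to0\quad\text{as }d\to\infty .$$
For $p=2$ this follows from compactness. For other finite $p$ it follows by Hölder's inequality and the trivial $L^\infty_tL^2_x$ bound.

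Fix $s$, and pass to the inertial frame that equals $g_j$ at time $s$. By (10), for $s\le t\le s+T$ the support of $\chi_j(t)$ then lies in $\{|x|\le R+1\}$. By (3), for $l\neq j$ the support of $\chi_l(s)$ lies in $\{|x|\ge d\}$, where $d=\alpha^{-1}\log(1/\varepsilon)-R$. Thus
$$\|\chi_j(t)S(t-s)\chi_l(s)\varphi\|_{L^p([s,s+T];L^2)}\le\kappa(d)\|\varphi\|_2 .$$
Minkowski's inequality in $s\in J$, followed by summation over $J$, gives
$$\|A_j^\flat\Gamma^{in}A_l^\flat w\|_{X_*}\le C_\eta T\kappa(d)\|w\|_X=o(1)\|w\|_X .$$

*Step 3: different intervals.* Wherever the centres are, the dispersive estimate gives $\|\chi_j(t)S(t-s)\chi_l(s)\|_{2\to2}\le C_R\langle t-s\rangle^{-3/2}$. Write $s\not\sim t$ if $s$ and $t$ lie in different intervals. Since $\langle t\rangle^{-3/2}$ is integrable, Jensen's inequality gives
$$\|A_j^\flat\Gamma^{out}A_l^\flat w\|_{X_*}^p\le C_\eta\iint_{s\not\sim t}\langle t-s\rangle^{-3/2}\|w(s)\|_Y^p\,ds\,dt .$$
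The proportion of $\tau\in[0,T)$ for which $s\not\sim t$ is $\min(1,|t-s|/T)$. So the double integral has average $O(T^{-1/2})\|w\|_X^p$ in $\tau$. Choose $\tau$ for which it does not exceed its average.

Since $w=w_*+\sum_j\Gamma f_j$, the three steps give
$$\|w\|_X\le C\|w_*\|_X+\big(C\eta+C_\eta T^{-1/(2p)}+o(1)\big)\|w\|_X .$$
Choose $\eta$ small, then $T$ large, then $\varepsilon$ small. ∎

## 4. Proof of Theorem 1

If $v_1,v_2\in C_tL^2\cap\mathcal S_{loc}$ and $\mathcal Dv_1,\mathcal Dv_2\in\mathcal N_{loc}$, then mollifying in $x$ shows
$$i\frac d{dt}\langle v_1,v_2\rangle=\langle\mathcal Dv_1,v_2\rangle-\langle v_1,\mathcal Dv_2\rangle .\tag{13}$$
Generalized eigenfunctions $\phi$ lie in $\mathcal E$ and, by their equation, satisfy $\Delta\phi\in L^{6/5,2}$. So by (8), $P_j(t)$ is locally in time a finite sum of rank-one operators built from functions to which (13) applies. This justifies the product rule used below.

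Let $D_j=[\mathcal D-\mathcal V,P_j]$. By (9) and $[H_{U_j},P_{U_j}]=0$,
$$D_j=g_j\big(i\partial_tP_{U_j}-[L_j,P_{U_j}]\big)g_j^{-1}-\sum_{l\ne j}[\mathcal V_l,P_j]-[W,P_j].\tag{14}$$
Define
$$B=WP_c-\sum_jD_j-\sum_{j\ne l}Q_jP_l .$$
We claim that
$$\|D_j(t)\|_{Y\to Y_*}+\|B(t)\|_{Y\to Y_*}\lesssim\beta(t),\tag{15}$$
and that $Y_*$ can be replaced by $Y_*\cap L^1$ when $\mathcal Z=\mathcal Z_2$.

Put $e_j=e^{-\alpha|x-\gamma_j|}$. It maps $Y\to L^2$ and $L^2\to Y_*\cap L^1$. We bound each term.

* The operator $L_j$ and the generator of the rotation $\Omega_j$ have order at most one, with coefficients $O(\beta\langle x\rangle)$. By Lemma 5 and (3), $\partial_tP_{V_j}=O(\beta)$ from $\mathcal E^*$ to $\mathcal E$ for almost every $t$. So the first term of (14) equals $e_jEe_j$ with $\|E\|_{2\to2}\lesssim\beta$.
* By Lemma 5, $e_j^{-1}P_j:Y\to Y$ and $P_je_j^{-1}:Y_*\to Y_*\cap L^1$ are bounded. So $[\mathcal V_l,P_j]=O(\|e_j\mathcal V_l\|_{\mathcal Z})$, and the terms containing $W$ are $O(\|W\|_{\mathcal Z})$.
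* By Lemma 5 again, $Q_jP_l=O(\|e_je_l\|_\infty)=O(e^{-\alpha|\gamma_j-\gamma_l|})$.

Together with (3), these bounds prove (15).

Let $w=P_cu$. Then $(\mathcal D-\mathcal V)w=P_cF-\sum_jD_ju$. We also have $\mathcal V=A+\sum_jQ_j+W$ and $Q_jP_c=-\sum_{l\ne j}Q_jP_l$. Hence $\mathcal Dw=Aw+Bu+P_cF$. Since $u=w+Pu$,
$$w=S(t)w(0)+\Gamma P_cF+\Gamma BPu+\Gamma(A+B)w .\tag{16}$$

The operators $P_c(t)$ are uniformly bounded on $L^2$ and $Y_*$, and $\|BPu\|_{Y_*}\lesssim\beta\nu$. Proposition 8 in setting (I) therefore bounds $\|w\|_{L^2_tL^{6,2}_x}$ by the right side of (4).

All source terms in (16) are then bounded in $\mathcal N$. The free Strichartz estimates give the $L^\infty_tL^2_x$ bound and the convergence of $S(-t)w(t)$. Proposition 8 in setting (II) with $p=1$ gives (5). ∎

## 5. Beyond square integrability

A source that is only $L^p$ in time, with $p>2$, can produce a wave of unbounded mass. The next lemma shows that for $p<4$ this is the only obstruction to dispersion. Pairing Duhamel integrals over disjoint times is familiar in dimensions five and higher (see [T]). Here it is used to bound a $p$-variation.

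**Lemma 9.** Let $\sigma=1$ and $2<p<4$, and let $(p,r)$ be admissible. Suppose that
$$b(t):=\|f(t)\|_1+\|f(t)\|_{6/5}\in L^p(0,\infty),\qquad m:=\|\Gamma f\|_{L^\infty_tL^2_x}<\infty .$$
Then $\|\Gamma f\|_{L^p_tL^r_x}\lesssim m+\|b\|_p$, and $S(-t)\Gamma f(t)$ converges in $L^2$.

*Proof.* Extend $f$ by zero to $t<0$. For bounded measurable $E\subset\mathbb R$, put
$$G(E)=\int_ES(-s)f(s)\,ds .$$
The dual Strichartz estimate gives $\|G(E)\|_2\lesssim\|b\|_{L^2(E)}$. By hypothesis, $\|G([0,t])\|_2\le m$.

*Step 1: almost orthogonality.* Let $k(t)=\min(|t|^{-1},|t|^{-3/2})$. If $E$ is disjoint from a bounded interval $I$, the $L^{6/5}\to L^6$ and $L^1\to L^\infty$ decay estimates give
$$|\langle G(I),G(E)\rangle|\le\omega(I):=C\int_I\int_{\mathbb R\setminus I}k(t-s)b(t)b(s)\,ds\,dt .\tag{17}$$
Let $b^*$ be the Hardy–Littlewood maximal function of $b$. Summing over dyadic shells,
$$\int_{|t-s|\ge d}k(t-s)b(s)\,ds\lesssim\ell(d)\,b^*(t),\qquad\ell(d)=\min\big(\log(2+1/d),\,d^{-1/2}\big).$$
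Since $2<p<4$, we have $2<p/(p-2)<\infty$, so $\ell\in L^{p/(p-2)}(0,\infty)$. Hölder's inequality gives
$$\omega(I)\lesssim\int_Ib^*(t)^2\,\ell(\operatorname{dist}(t,\partial I))\,dt\lesssim\|b^*\|_{L^p(I)}^2 .\tag{18}$$

*Step 2: finite $p$-variation.* Let $I_n\subset[0,T]$ be finitely many disjoint intervals. Call $I_n$ *good* if $\omega(I_n)\le\frac12\|G(I_n)\|_2^2$. Let $E$ be the union of the good intervals, and let $\Sigma=\sum_{\rm good}\|G(I_n)\|_2^2$. By (17),
$$\|G(E)\|_2^2\le\tfrac32\Sigma,\qquad\operatorname{Re}\langle G(E),G([0,T])\rangle\ge\tfrac12\Sigma .$$
The Cauchy–Schwarz inequality now gives $\Sigma\le6m^2$.

For every other interval, (18) gives $\|G(I_n)\|_2\lesssim\|b^*\|_{L^p(I_n)}$. By the maximal theorem,
$$\sum_n\|G(I_n)\|_2^p\lesssim\Lambda^p,\qquad\Lambda:=m+\|b\|_p .\tag{19}$$
In particular, $G([0,t])$ satisfies the Cauchy criterion as $t\to\infty$. This proves the convergence.

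*Step 3: the space-time norm.* Write
$$\Gamma f=-i\sum_{h\in2^{\mathbb Z}}w_h,\qquad w_h(t)=S(t)G([t-2h,t-h]).$$
Apply (19) to a grid of intervals of length $h$, and integrate over translations of the grid. This gives
$$\|w_h\|_{L^p_tL^2_x}\lesssim h^{1/p}\Lambda .$$
The dispersive estimate and Young's inequality give $\|w_h\|_{L^p_tL^\infty_x}\lesssim h^{-1/2}\Lambda$. Since $2/r=1-4/(3p)$, Hölder's inequality yields
$$\|w_h\|_{L^p_tL^r_x}\lesssim h^{(p-4)/(3p^2)}\Lambda .$$
This is summable over $h\ge1$.

For $h<1$, the bound $\|G(E)\|_2\lesssim\|b\|_{L^2(E)}$ and the $L^{6/5}\to L^6$ decay give
$$\|w_h\|_{L^p_tL^2_x}\lesssim h^{1/2}\|b\|_p,\qquad\|w_h\|_{L^p_tL^6_x}\lesssim\|b\|_p .$$
As $2<r<6$, interpolation gives a positive power of $h$, which is summable over $h<1$. ∎

### Proof of Theorem 2

Since $\mathcal V$ is real, (13) gives
$$\|u(t)\|_2\le m_0:=\|u(0)\|_2+\|F\|_{L^1_tL^2_x}.$$
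Thus $\nu\le Nm_0$, and the case $p=2$ follows from Theorem 1.

Let $p>2$. By Proposition 8 in setting (I), the equation
$$w_1=S(t)w(0)+\Gamma P_cF+\Gamma(A+B)w_1$$
has a solution. As in Section 4, $\|w_1\|_{\mathcal S}\lesssim m_0$ and $S(-t)w_1(t)$ converges.

By (16), $w_2=P_cu-w_1$ satisfies
$$w_2=\Gamma f,\qquad f=(A+B)w_2+BPu,\qquad\|w_2\|_{L^\infty_tL^2_x}\lesssim m_0 .$$
Proposition 8 in setting (II) provides a solution of this linear equation for $w_2$ whose $L^p_tL^{6,\infty}_x$ norm is $O(\|\beta\|_pm_0)$. That solution and $w_2$ both lie in $L^2_{t,loc}L^{6,\infty}_x$, so they coincide by Lemma 7.

Since $\mathcal Z=\mathcal Z_2$, both $A$ and $B$ map $L^{6,\infty}$ into $L^1\cap L^{6/5}$. By (15),
$$\|f\|_{L^p_t(L^1\cap L^{6/5})}\lesssim\|\beta\|_pm_0 .$$
Lemma 9 now gives (7), and (6) for $q=p$. Interpolation with $L^\infty_tL^2_x$ gives (6) for $q>p$. ∎

### Proof of Corollary 3

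We have $|a_j|+|\dot\xi_j|\lesssim\int_t^{t+1}|\ddot\gamma_j|$. The right side belongs to $L^p$ and tends to zero.

Put $y=\gamma_j-\gamma_l$. In case (b), the overlap terms in (3) are $O(\langle y\rangle^{-s})=O(t^{-s/5})$. In case (a), they tend to zero, and for large $t_0$,
$$\int_{t_0}^\infty\|e^{-\alpha|x-y(t)|}V_l\|_{3/2}^{3/2}dt\le\|V_l\|_{3/2}^{3/2}\sup_x\int_{t_0}^\infty e^{-\alpha\left||x|-|y(t)|\right|}dt<\infty .$$
In both cases the overlap terms lie in $L^2\cap L^\infty$ and tend to zero. So Theorem 2 applies on $[t_0,\infty)$ for large $t_0$, and Lemma 7 handles $[0,t_0]$. ∎

**Remark (scattering states).** In Theorem 2 with $p=2$, suppose also that $F=0$, $\beta\in L^1$, $\beta=O(1/t)$ and $\nu(t)\to0$. Then $u$ itself satisfies $\|u\|_{\mathcal S}\lesssim\|u(0)\|_2$.

Indeed, $(\mathcal D-\mathcal V)P_ju=D_ju$, so (13) and (15) give $\nu(t)\lesssim\int_t^\infty\beta\,(\|P_cu\|_{L^{6,2}}+\nu)$. Gronwall's inequality removes $\nu$ from the integrand. Hardy's inequality then gives $\|\nu\|_2\lesssim\|P_cu\|_{\mathcal S}$. With Lemma 7, this contains the three-dimensional homogeneous scalar estimate of [DSY].

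## 6. Proof of Theorem 4

We prescribe a solution in which mass leaves the bound state, spreads out and returns. We then read off the potential.

Take a nonzero radial $V\le0$ in $C_c^\infty$, with coupling constant slightly above the first critical value. The top Birman–Schwinger eigenvalue is simple, so $V$ is regular and $H_V$ has exactly one eigenvalue. After a dilation, this eigenvalue is $-1$.

Let $\operatorname{supp}V\subset B_R$. The normalized ground state $\phi$ is radial and positive, and equals $c_\phi e^{-|x|}/|x|$ for $|x|\ge R$. Fix a smooth radial cutoff $0\le\chi\le1$ that vanishes for $|x|\le R$ and equals $1$ for $|x|\ge R+1$.

### 6.1 The construction

Fix a nonzero $\varphi\ge0$ in $C_c^\infty(1,2)$. For $T\ge1$ put
$$\psi_1(t,x)=\frac1{|x|}\int e^{i\lambda t-\sqrt\lambda|x|}\varphi(\lambda)\,d\lambda,\qquad\psi_T(t,x)=T^{-3/4}\psi_1(t/T,x/\sqrt T).$$
These functions solve the free equation for $x\ne0$, and $\psi_T(0,x)>0$. Integration by parts gives
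$$|\psi_T|\lesssim T^{-1/4}\langle t/T\rangle^{-10}\frac{e^{-|x|/\sqrt T}}{|x|},\qquad\|\psi_T(t)\|_2\lesssim\langle t/T\rangle^{-10}.\tag{20}$$
Every derivative obeys the same pointwise bound on $|x|\ge R$. Taking real parts gives
$$|\psi_T|\gtrsim T^{-1/4}|x|^{-1}\quad\text{for }|t|\le T/2,\ |x|\le\sqrt T .\tag{21}$$

Given $d_k>0$, $T_k\ge1$ and $\tau_k$ with $\sum_kd_k\langle\tau_k/T_k\rangle^{-10}<\infty$, define for $t\in\mathbb R$
$$\Psi(t)=\sum_kd_k\psi_{T_k}(t-\tau_k),\qquad b=\sum_kb_k,\qquad b_k(t)=d_kT_k^{-1/4}\Big\langle\frac{t-\tau_k}{T_k}\Big\rangle^{-10}.$$
Note that $b(t+s)\lesssim\langle s\rangle^{10}b(t)$. We write $f=\mathcal O(b)$ if $f$ and each of its derivatives is $O(b(t))$, with constants independent of the three sequences.

**Lemma 10.** If $\sup_t(b(t)+\|\Psi(t)\|_2)$ is small enough, there are a real smooth $W=\mathcal O(b)$, supported in $|x|\le R+1$, and a solution of $i\partial_tu=(-\Delta+V+W)u$ such that $\|u\|_2=1$ and
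$$|P_cu-\chi\Psi|\lesssim b(t)e^{-|x|/2}.\tag{22}$$

*Proof. Step 1: the exterior solution.* Let $a(t)=(1-\|\chi\Psi(t)\|_2^2)^{1/2}$. Local conservation of mass gives
$$\frac d{dt}\|\chi\Psi\|_2^2=2\int\nabla(\chi^2)\cdot\operatorname{Im}(\bar\Psi\nabla\Psi)\,dx,$$
so $a'=\mathcal O(b)$.

Choose $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\zeta(0)=1$, and put
$$K(s,y)=\frac1{2\pi}\int e^{i\lambda s-\sqrt{1+\lambda}\,y}\zeta(\lambda)\,d\lambda,\qquad\Phi(t,x)=\frac{c_\phi e^{it}}{|x|}\int K(s,|x|)\,a(t-s)\,ds .$$
The function $e^{is}K(s,y)$ solves the one-dimensional free equation. Hence $\Phi$ solves the free equation for $x\ne0$.

For $y\ge0$, $K$ and its derivatives are $O(\langle s\rangle^{-20}e^{-y/2})$, and $\int K(s,y)\,ds=e^{-y}$. Also $|a(t-s)-a(t)|\lesssim\langle s\rangle^{11}b(t)$. Therefore
$$\Phi-ae^{it}\phi=e^{-|x|/2}\,\mathcal O(b)\quad\text{on }|x|\ge R .$$

Set
$$v=ae^{it}\phi+\chi\Psi+\chi(\Phi-ae^{it}\phi).$$
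For $|x|\ge R+1$ we have $v=\Phi+\Psi$, which solves the free equation. By the choice of $a$ and the bound $|\Psi|\lesssim b/|x|$,
$$e(t):=\|v(t)\|_2^2-1=\mathcal O(b).$$
On $B_{R+2}$ we have $v=ae^{it}\phi\,(1+\mathcal O(b))$. So there $v\ne0$ and $\arg v=t+\mathcal O(b)$.

*Step 2: the continuity equation.* Fix a radial $\rho_0\in C_c^\infty(B_{R+1})$ with $\int\rho_0=1$, and put $\rho=|v|^2-e(t)\rho_0$. Then $\int\rho=1$. On $B_{R+2}$ we have $\sqrt\rho=a\phi\,(1+\mathcal O(b))>0$ and $\partial_t\rho=\mathcal O(b)$.

Define a smooth radial phase $\Theta$ on this ball by
$$2\rho\nabla\Theta=-x\int_0^1\partial_t\rho(t,sx)\,s^2\,ds,\qquad\Theta=\arg v\ \text{ on }|x|=R+2 .$$
Then $\Theta=t+\mathcal O(b)$ and
$$\partial_t\rho+2\nabla\cdot(\rho\nabla\Theta)=0 .\tag{23}$$

For $y\in[R+1,R+2]$, the identity $\int\rho=1$ gives
$$\int_{|x|<y}\partial_t\rho=-\int_{|x|>y}\partial_t|v|^2 .$$
So the radial currents $2\rho\nabla\Theta$ and $2\operatorname{Im}(\bar v\nabla v)$ have the same flux through $|x|=y$. Hence $\Theta=\arg v$ throughout this shell.

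*Step 3: the potential.* Put $u=\sqrt\rho\,e^{i\Theta}$ on $B_{R+2}$ and $u=v$ outside. Then $u$ is smooth and $\|u\|_2=1$. By (23), on the ball
$$\frac{(i\partial_t+\Delta)u}{u}=\frac{\Delta\sqrt\rho}{\sqrt\rho}-\partial_t\Theta-|\nabla\Theta|^2=\frac{\Delta\phi}\phi-1+\mathcal O(b)=V+\mathcal O(b).$$
This function is real and vanishes for $|x|\ge R+1$. We define $V+W$ to be its extension by zero.

Finally, $u=ae^{it}\phi+\chi\Psi+O(be^{-|x|/2})$ and $\langle\chi\Psi,\phi\rangle=O(b)$. These give (22). ∎

### 6.2 The examples

In each example $b$ and $\|\Psi\|_2$ are bounded. Multiplying all $d_k$ by a small constant makes Lemma 10 applicable and $W$ as small as we wish. We suppress this constant.

For (a), (b) and (d) we arrange, with a small fixed $\kappa>0$, that
$$\sum_{k\ne n}b_k(t)\le\kappa\,d_nT_n^{-1/4}\quad\text{for }|t-\tau_n|\le T_n/2 .\tag{24}$$
For given $d_n$ and $T_n$, this holds if $\tau_n$ increases fast enough. By (20)–(22) and (24), there is a fixed $R_1\geq R+1$ such that
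$$|P_cu|\gtrsim\frac{d_nT_n^{-1/4}}{|x|}\quad\text{for }|t-\tau_n|\le T_n/2,\ \ R_1\le|x|\le\sqrt{T_n}.\tag{25}$$

**(a)** Take $T_n=4R_1^2$, a sequence $(d_n)\in\ell^p\setminus\bigcup_{q<p}\ell^q$, and rapidly increasing $\tau_n$. Then $b\in L^p$. By (25), $\|P_cu\|_{L^q_tL^r_x}^q\gtrsim\sum_nd_n^q=\infty$ for $q<p$.

**(b)** Take $d_n=2^{-n}$, $\log T_n=16^n$, and rapidly increasing $\tau_n$. Then $\|b\|_4\lesssim\sum_n2^{-n}$. For large $n$, (25) gives
$$\|P_cu\|_{L^4_tL^3_x}\gtrsim d_n(\log T_n)^{1/3}=2^{n/3},$$
so this norm is infinite.

**(c)** Here we superpose many scales. With $M_n=16^n$, put
$$\Psi^{(n)}=M_n^{-1/2}\sum_{k=1}^{M_n}\psi_{2^k},\qquad\Psi(t)=\sum_n\Psi^{(n)}(t-\tau_n).$$
Before translation, the $n$-th group contributes at most $CM_n^{-1/2}\langle t\rangle^{-1/4}\langle t/2^{M_n}\rangle^{-9}$ to $b$. The $L^4\cap L^\infty$ norm of this function is $O(M_n^{-1/4})=O(2^{-n})$. So $b\in L^4$ and $b(t)\to0$.

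By (20), $|\langle\psi_{2^k}(t),\psi_{2^l}(t)\rangle|\lesssim2^{-|k-l|/4}$, so $\|\Psi^{(n)}(t)\|_2\lesssim1$. At $t=0$ all the terms are positive, so $\|\Psi^{(n)}(0)\|_2\gtrsim1$. For fixed $n$, $\|\Psi^{(n)}(t)\|_2\to0$ as $|t|\to\infty$.

Choose rapidly increasing $\tau_n$ and disjoint compact intervals $J_n\ni\tau_n$ such that $\|\Psi^{(n)}(t-\tau_n)\|_2\le2^{-n}$ outside $J_n$. Then $\|\Psi(t)\|_2$ is bounded. By dominated convergence, it tends to zero along times between the $J_n$, and it stays bounded below along the $\tau_n$ for large $n$.

By (22), $\|P_cu(t)\|_2=\|\Psi(t)\|_2+O(b(t))$. Hence $\|P_cu(t)\|_2$ has no limit.

**(d)** For $n\ge n_0$, take $d_n=1$, $T_n=2^{n^2}$ and $\tau_n=2^nT_n$. The intervals $[\tau_n/2,3\tau_n/2]$ are disjoint, and $|t-\tau_n|/T_n\ge2^{n-1}$ outside the $n$-th one. So $\|\Psi\|_2$ is bounded.

On $|t-\tau_n|\le T_n/2$ we have $b_k\le T_k^{-1/4}$ for $k>n$, and $b_k\le T_n^{-1/4}(T_k/T_n)^9$ for $k<n$. Thus (24) holds if $n_0$ is large.

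For $0<\eta<1/4$,
$$\langle t\rangle^{1/4-\eta}b_n(t)\lesssim2^{n/4}T_n^{-\eta},$$
which is summable in $n$. Hence $b=O(t^{-1/4+\eta})$.

Finally, let $(q,r)$ be admissible with $q<\infty$. By (25) on $|x|\sim\sqrt{T_n}$, the $L^q_tL^r_x$ norm of $P_cu$ over $|t-\tau_n|\le T_n/2$ is at least $c\,T_n^{1/q+3/(2r)-3/4}=c$. There are infinitely many such disjoint time intervals, so the total norm is infinite. ∎
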